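\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
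\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title{Effective weak positivity of differentials coming from coarse moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a smooth family of canonically polarized $n$-folds of variation $v>0$
over a quasi-projective manifold, and let $\sB$ be the sheaf of logarithmic
differentials that come from the coarse moduli space. Jabbusch and Kebekus,
refining a theorem of Viehweg and Zuo, found one positive line in a symmetric
power of $\sB$. We show that such lines span the whole symmetric power after an
explicit twist: $\sB\otimes(\det\sB)^{c}$ is weakly positive for every
$c>n(v+1)/2$. If the algebra generated by the Kodaira-Spencer classes is
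semistable in the sense of invariant theory, then $c=1$ suffices, in all
dimensions. No Torelli property is assumed.

As an application, we bound the slopes of the logarithmic cotangent bundle on
every curve through a general point of a base of maximal variation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

Let $f^\circ:X^\circ\to Y^\circ$ be a smooth projective family of
$n$-dimensional canonically polarized manifolds over a complex quasi-projective
manifold, with moduli map $\mu:Y^\circ\to\mathfrak M$ and variation
$v:=\Var(f^\circ)>0$. Choose a projective manifold $Y\supseteq Y^\circ$ whose
boundary $D:=Y\setminus Y^\circ$ is a simple normal crossing divisor. Write
$\sB\subseteq\Omega^1_Y(\log D)$ for the saturation of the image of $d\mu$.
This is a reflexive sheaf of rank $v$. Our starting point is the following
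refinement of \cite[Thm.~1.4(i)]{VZ02}, due to Jabbusch and Kebekus.

\begin{thm}[Viehweg-Zuo sheaves come from moduli, \protect{\cite[Thm.~1.4]{JK11a}}]\label{thm:JK}
For some $m>0$, the sheaf $\Sym^m\sB$ has an invertible subsheaf of
Kodaira-Iitaka dimension at least $v$. \qed
\end{thm}

Sheaves of this kind have since been constructed for fibers with good minimal
models \cite{PS17,Taj20} and for pairs \cite{WW20}. Combined with the work of
Campana and P\u{a}un, they show that $\det\sB$ is positive. This led to proofs of
Viehweg's hyperbolicity conjecture \cite{CP19} and of Campana's isotriviality
conjecture \cite{Taj16}. Arakelov inequalities, of which \cite{Xu26} gives a
recent sharp form, make the positivity of the determinant quantitative.

All these results concern either $\det\sB$ or a subsheaf of $\Sym^m\sB$ that may
have rank one. They do not say how negative $\sB$ can be in the directions where
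the sections of that subsheaf vanish. Viehweg and Zuo asked whether
$\Omega^1_Y(\log D)$ itself is weakly positive when the family is effectively
parametrized, \cite[Problem~1.5(a)]{VZ02}. Zuo proved this under a local Torelli
hypothesis \cite{Zuo00}. To our knowledge the general case is open.

Without a Torelli hypothesis, one can ask which twist by $\det\sB$ makes all of
$\sB$ positive. The only uniform answer that we know is inexplicit. If the
variation is maximal, then $K_Y+D$ is big, so $|m(K_Y+D)|$ is birational for some
$m$ depending only on $v$, \cite[Thm.~1.3]{HMX14}. The sheaf
$\Omega^1_Y(\log D)\otimes\omega_Y(D)^{2m}$ is then generically generated. In this
paper we obtain an exponent that is linear in each of $n$ and $v$, for arbitrary
variation. Under a pointwise semistability condition we obtain the exponent one.

\subsection{Statement of the main result}

Our bounds are governed by the products of Kodaira-Spencer classes on the generic
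fiber.

\begin{notation}\label{not:R}
Let $\bar K$ be an algebraic closure of $K:=\C(Y)$, and set
$V:=\sB^*\otimes\bar K$. The Kodaira-Spencer map embeds $V$ into
$H^1(X_{\bar K},T)$, where $X_{\bar K}$ is the geometric generic fiber and $T$ its
tangent sheaf. The \emph{Kodaira-Spencer algebra} $R$ is the subalgebra generated
by $V$ in the commutative algebra
$\bigoplus_q H^q(X_{\bar K},\bigwedge^qT)$. Its top degree is denoted by $\ell$,
so $1\le\ell\le n$. We write $R_N$ for the Kodaira-Spencer algebra of the $N$-fold
fiber product of $f^\circ$.

Since $R_N$ is a graded quotient of $\Sym V$, its dual is a space of polynomials,
$R_N^*\subset\Sym V^*$. We call $R_N$ \emph{semistable} if the Pl\"ucker point of
this subspace is semistable for the action of $\SL(V)$.
\end{notation}

\begin{thm}[Effective weak positivity of $\sB$]\label{thm:main}
Let $c$ be a rational number. Assume that
\begin{enumerate}
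\item[(a)] $c>\ell(v+1)/2$, or
\item[(b)] $c\ge1$, and $R_N$ is semistable for some $N\ge1$.
\end{enumerate}
Then there are a number $m>0$ with $cm\in\mathbb Z$ and an invertible subsheaf
$\sA\subseteq\Sym^m\sB$ with $\kappa(\sA)=v$ such that
\[
\Sym^m\sB\otimes(\det\sB)^{cm}\otimes\sA^{-1}
\]
is generically generated by global sections.
\end{thm}

In particular, for every family and every integer $c>n(v+1)/2$, the sheaf
$\sB\otimes(\det\sB)^c$ is weakly positive. If the variation is maximal, then
$\Omega^1_Y(\log D)\otimes\omega_Y(D)^c$ is big. Here and below, ``weakly
positive'' and ``big'' have Viehweg's meaning, \cite[Def.~1.1]{VZ02}.

\begin{rem}
Semistability is an open condition on $R_N$. By Kempf's theorem \cite{Kem78}, it
holds whenever the graded automorphisms of $R_N$ act irreducibly on $V$.
\end{rem}

\begin{rem}
The question of Viehweg and Zuo asks for weak positivity with $c=0$. We neither
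prove nor disprove this, and we do not claim that our exponents are optimal.
\end{rem}

\subsection{Outline of the paper}

In Zuo's argument, a tangent vector acts on a Hodge bundle and commutes with the
Higgs field. It therefore lies in the kernel of the Higgs field of the
endomorphism bundle, which is seminegative. The algebra $R$ is only a subsheaf of
a Hodge bundle, so this does not apply to its endomorphisms. We use its
determinant instead. Starting from the antisymmetric tensor in $R^{\otimes r}$,
where $r=\dim R$, we apply as many copies of a tangent vector $\xi$ to the
individual factors as its Jordan form allows. The result is a non-zero element in
the kernel of the Higgs field of a fiber product.

Section~\ref{sec:review} recalls the Viehweg-Zuo construction and the descent to
the moduli space. The use of fiber products goes back to Viehweg, and the descent
follows \cite{JK11b,Taj16}. Theorem~\ref{thm:main} is proved in
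Section~\ref{sec:proof}. The proof uses Hilbert functions of Higgs algebras, which
serve a different purpose in \cite{Xu26}. Section~\ref{sec:curves} contains the
application to curves.

\section{Review of the Viehweg-Zuo construction and of descent to moduli}
\label{sec:review}

\subsection{Setup of notation}

We freely remove closed subsets of codimension at least two from $Y$, and call the
remaining open set $Y'$. Thus any finitely many torsion-free sheaves may be
assumed locally free. Tensor operations on $Y$ are understood reflexively.

Let $f':X'\to Y'$ be a good partial compactification of $f^\circ$,
\cite[Def.~2.1]{VZ02}. It is flat and log smooth with respect to the boundary
divisors $\Delta'\subset X'$ and $D'\subset Y'$. Let $\sT$ be the dual of
$\Omega^1_{X'/Y'}(\log\Delta')$, and put
\[
\sF:=\bigoplus_{q=0}^n\sF^q,\qquad
\sF^q:=R^qf'_*\bigl(\textstyle\bigwedge^q\sT\bigr)/\text{torsion}.
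\]
This is a commutative graded $\sO_{Y'}$-algebra. The Kodaira-Spencer map
$T_{Y'}(-\log D')\to\sF^1$ has the same generic kernel as $d\mu$, because the
Kuranishi space of a fiber is finite over $\mathfrak M$. It therefore induces an
injection $\sB^*\to\sF^1$, which we treat as an inclusion.

\subsection{Negativity of kernels}

The sheaf $\sF^q$ is called $F^{n-q,q}$ in \cite{VZ02,JK11a}. Up to sign, the maps
$\tau^0_{n-q,q}$ of those papers are multiplication by Kodaira-Spencer classes.
Their kernels are thus the sheaves
$\sN^q:=\{w\in\sF^q \mid \sB^*\cdot w=0\}$. The following is our only input from
Hodge theory. See \cite{BPW22} for an analytic approach to results of this type.

\begin{fact}[\protect{\cite[Claim~4.8]{VZ02}, as stated in \cite[Fact~2.4]{JK11a}}]\label{fact:VZ}
For every $q$ there are $k>0$ and an invertible sheaf $\sA'$ with
$\kappa(\sA')\ge\Var(f^\circ)$ such that
$\Sym^k((\sN^q)^*)\otimes(\sA')^{-1}$ is generically generated. \qed
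\end{fact}

For $s\ge1$ and a local section $\xi$ of $\sB^*$, set
\[
\delta_s(\xi):=\sum_{i=1}^s1\otimes\dots\otimes\xi\otimes\dots\otimes1
\in\sF^{\otimes s}\qquad(\xi\text{ in position }i).
\]

\begin{prop}[Kernels in tensor powers]\label{prop:products}
Given $s$ and $q$, let $\sK\subseteq\sF^{\otimes s}$ be the sheaf of elements of
total degree $q$ that are annihilated by all $\delta_s(\xi)$. Then
$\Sym^k(\sK^*)\otimes(\sA')^{-1}$ is generically generated for some $k>0$ and some
invertible sheaf $\sA'$ with $\kappa(\sA')\ge v$.
\end{prop}

\begin{proof}
The $s$-fold fiber product of $f^\circ$ is a smooth family of canonically
polarized manifolds of variation $v$. The normalization of the $s$-fold fiber
product of $f'$ is toroidal. Let $X^{(s)}$ be a projective toroidal
desingularization of it that is an isomorphism over $Y^\circ$, \cite{KKMS73}.
After shrinking $Y'$, this is a good partial compactification. Toroidal
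modifications are log \'etale, so its relative logarithmic tangent sheaf is
$\bigoplus_ip_i^*\sT$, where the $p_i:X^{(s)}\to X'$ are the projections.

Let $\sF^{(s)}$ be the algebra attached to $X^{(s)}$. Pull-back and cup product
give an algebra morphism $\sF^{\otimes s}\to\sF^{(s)}$. It is generically
injective by the K\"unneth formula, and it sends $\delta_s(\xi)$ to the
Kodaira-Spencer class of $\xi$. Hence $\sK$ embeds into the sheaf $\sN^q$ of the
product family. The dual map is generically surjective, and
Fact~\ref{fact:VZ} applies.
\end{proof}

\subsection{Descent to the moduli space}

Let $Z$ be a projective manifold whose function field is the algebraic closure of
$\C(\mu(Y^\circ))$ in $K$, and let $g:Y\dashrightarrow Z$ be the induced map. It is
defined on $Y'$, and $\sB$ is the saturation of $g^*\Omega^1_Z$. The restriction of
a divisorial valuation of $K$ to $\C(Z)$ is trivial or divisorial. After blowing up
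$Z$, we may therefore assume that
\begin{equation}\label{eq:neat}
\text{every prime divisor of $Y$ dominates $Z$ or a prime divisor of $Z$.}
\end{equation}
This property survives further blow-ups of $Z$. For a prime divisor $P\subset Z$,
set
\[
m_P:=\inf\{\ord_Q(g^*P)\mid Q\subset Y\text{ a prime divisor dominating }P,\
Q\not\subseteq D\},
\]
with $\inf\emptyset=\infty$ and $1/\infty=0$. Put
$\Delta:=\sum_P(1-1/m_P)P$. Blowing up again, we may assume that $\Delta$ has
simple normal crossing support.

Fix a very ample divisor $H$ on $Z$. From now on, $\sA:=\sO_Y(g^*H)$. Since
$\Omega^1_Z(2H)$ is globally generated,
\begin{equation}\label{eq:BA}
\sB\otimes\sA^2\text{ is generically generated.}
\end{equation}

\begin{lem}\label{lem:descent}
The following hold.
\begin{enumerate}
\item Every global section of $\sB^{\otimes a}$ is the pull-back of a rational
section of $(\Omega^1_Z)^{\otimes a}$.
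\item If $\sA'\subseteq\sB^{\otimes a}$ is invertible and $\kappa(\sA')\ge v$, then
$\sA$ embeds into a positive power of $\sA'$.
\item The sheaf $\sA$ embeds into $\Sym^m\sB$ for some $m>0$, and
$\kappa(\sA)=v$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a log resolution $Y_1\to Y$ on which $g$ becomes a morphism $g_1$. Let
$D_1$ be the union of the preimage of $D$ and the exceptional locus. Over a dense
open subset of $Z$, the pair $(Y_1,D_1)$ is log smooth, and $g_1^*\Omega^1_Z$ is a
subbundle of $\Omega^1_{Y_1}(\log D_1)$. Over that subset, a section of
$\sB^{\otimes a}$ pulls back to a section of $g_1^*(\Omega^1_Z)^{\otimes a}$. The
fibers of $g_1$ are projective and connected, so (1) follows.

For (2), choose sections $s_0,\dots,s_b$ of a power of $\sA'$ whose ratios
$\varphi_i=s_i/s_0$ generate a field of transcendence degree at least $v$. By (1),
the $\varphi_i$ lie in $\C(Z)$. The divisor $E:=-\min_i\dv_Z(\varphi_i)$ is
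therefore big. By \eqref{eq:neat},
$g^*E=-\min_i\dv_Y(\varphi_i)\le\dv(s_0)$. Since $tE-H$ is linearly equivalent to
an effective divisor for some $t>0$, this proves (2).

The embedding in (3) follows from (2) and Theorem~\ref{thm:JK}. Clearly
$\kappa(\sA)\ge v$. By (1), ratios of sections of powers of $\sA$ lie in $\C(Z)$,
so equality holds.
\end{proof}

\begin{defn}\label{def:big}
Let $\sM$ be a $\Q$-line bundle on $Y$. We call $\sM$ \emph{almost effective} if
$\sM\otimes\sA^{\varepsilon}$ is $\Q$-effective for every rational
$\varepsilon>0$. We say that $\sB\langle\sM\rangle$ is \emph{big over
$\mathfrak M$} if $\Sym^m\sB\otimes\sM^m\otimes\sA^{-1}$ is generically generated
for all sufficiently divisible $m$.
\end{defn}

It is enough to check the last condition for one $m$, since $\sA$ is effective.
Taking powers, one also sees that
\begin{equation}\label{eq:monotone}
\left.\begin{array}{l}\sB\langle\sM\rangle\text{ big over }\mathfrak M\\
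\sM'\text{ almost effective}\end{array}\right\}
\ \Longrightarrow\ \sB\langle\sM\otimes\sM'\rangle\text{ big over }\mathfrak M.
\end{equation}

\subsection{Quotients defined over the moduli space}

Let $\pi:Z'\to Z$ be a Galois Kawamata cover adapted to $\Delta$, and let
$\sE=\pi^*\Omega^1(Z,\Delta)$ be the orbifold cotangent bundle. If
$z_1,\dots,z_v$ are coordinates at a general point of a prime divisor
$P=\{z_1=0\}$, then $\sE$ is generated above this point by
\begin{equation}\label{eq:frame}
z_1^{1/m_P}\,\frac{dz_1}{z_1},\quad dz_2,\quad\dots,\quad dz_v.
\end{equation}

\begin{fact}[\protect{\cite[Thms.~7.11 and 1.3]{CP19}}]\label{fact:CP}
If the pull-back of a big line bundle on $Z$ embeds into a tensor power of $\sE$,
then $K_Z+\Delta$ is big. If $K_Z+\Delta$ is pseudo-effective, then
$c_1(\sQ)\cdot\pi^*\gamma\ge0$ for every torsion-free Galois-equivariant quotient
$\sQ$ of a tensor power of $\sE$ and every movable curve class $\gamma$ on $Z$.
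\qed
\end{fact}

\begin{prop}\label{prop:quotient}
Let $\sM$ be an invertible sheaf on $Y$ and $\phi:\sB^{\otimes a}\to\sM$ a non-zero
morphism whose generic kernel is defined over $\C(Z)$. Then $\sM$ is almost
effective.
\end{prop}

\begin{proof}
Let $Q\subset Y$ be a prime divisor that dominates a prime divisor $P\subset Z$.
Let $O$ be a discrete valuation ring over $\sO_{Y,Q}$ in the compositum of $K$ and
$\C(Z')$. We have
\begin{equation}\label{eq:lattice}
\sE\otimes O\subseteq\sB\otimes O.
\end{equation}
Indeed, $dz_1/z_1$ has a logarithmic pole along $Q$. This pole is allowed if
$Q\subseteq D$. Otherwise $\ord_Q(z_1)\ge m_P$, and the factor $z_1^{1/m_P}$
cancels it.

We next show that $K_Z+\Delta$ is big. By Lemma~\ref{lem:descent}, an embedding
$\sA\to\Sym^m\sB$ comes from a rational map $\pi^*\sO_Z(H)\to\Sym^m\sE$. We check
that this map is regular above each $P$.

If $m_P<\infty$, choose $Q$ attaining the infimum. At a general point of $Q$, the
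functions $z_1^{1/m_P},z_2,\dots,z_v$ are part of a system of analytic
coordinates. So \eqref{eq:lattice} is an equality, which gives regularity.

If $m_P=\infty$, use the model $g_1:Y_1\to Z$ from the proof of
Lemma~\ref{lem:descent}, and choose a prime divisor $Q\subset Y_1$ that dominates
$P$. As $H$ is base point free, the pull-back of $\sA$ contains
$g_1^*\sO_Z(H)$. At the generic point of $Q$ we thus obtain a regular map from
$g_1^*\sO_Z(H)$ to $\Sym^m\Omega^1_{Y_1}(\log Q)$. At that point, the forms
\eqref{eq:frame} generate the saturation of $g_1^*\Omega^1_Z$ in
$\Omega^1_{Y_1}(\log Q)$. This gives regularity again. By Fact~\ref{fact:CP},
$K_Z+\Delta$ is big.

The generic kernel of $\phi$ defines a torsion-free equivariant quotient $\sQ$ of
$\sE^{\otimes a}$ of rank one. Choose a rational tensor $\theta$ on $Z$ outside
this kernel. Its image in $\sQ$ has a Galois-invariant divisor, which we write as
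$\pi^*\Theta$ for a $\Q$-divisor $\Theta$ on $Z$. By Fact~\ref{fact:CP} and the
duality between the movable and pseudo-effective cones \cite{BDPP13}, the divisor
$\Theta$ is pseudo-effective. Moreover,
\[
\dv\phi(g^*\theta)\ge g^*\Theta.
\]
Along a divisor that dominates $Z$, this holds because $g^*\theta$ is regular
there. Along any other divisor it follows from \eqref{eq:neat} and
\eqref{eq:lattice}, since $\phi$ induces a map $\sQ\otimes O\to\sM\otimes O$.
Finally, $\Theta+\varepsilon H$ is big, hence $\Q$-effective, for every rational
$\varepsilon>0$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}
\label{sec:proof}

\subsection{Setup and notation}

Fix $N\ge1$. Let $\sR\subseteq\sF^{\otimes N}$ be the subalgebra generated by
$\delta_N(\sB^*)$. Its geometric generic fiber is $R_N$. Write $R_N^p$ for the
part of degree $p$, and put
\[
r:=\dim R_N,\qquad d:=\sum_pp\cdot\dim R_N^p,\qquad\sD:=\det\sR^*.
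\]
The surjection $\Sym\sB^*\to\sR$ gives an inclusion $\sD\subseteq\sB^{\otimes d}$.
At the geometric generic point, $\sD$ is spanned by a Pl\"ucker vector $\omega$ of
$R_N^*$.

\begin{defn}
The \emph{height} of a nilpotent endomorphism $u$ of a finite-dimensional vector
space is $\hgt(u):=\sum_{j\ge1}\rank u^j$. For $\xi\in V$, let $\hgt(\xi)$ be the
height of multiplication by $\delta_N(\xi)$ on $R_N$. Set
\[
\alpha_N:=\min_{\xi\ne0}\hgt(\xi),\qquad\beta_N:=\max_{\xi\ne0}\hgt(\xi).
\]
\end{defn}

Since $\delta_N(\xi)\cdot1\neq0$ for $\xi\ne0$, we have $\alpha_N\ge1$.

\subsection{Moving the determinant into the kernel}

\begin{lem}\label{lem:jordan}
Let $u$ be a nilpotent endomorphism of an $r$-dimensional vector space $E$, and let
$e\in E^{\otimes r}$ be a non-zero antisymmetric tensor. For every integer
$0\le\alpha\le\hgt(u)$, there are $j_1,\dots,j_r\ge0$ with sum $\alpha$ and
$(u^{j_1}\otimes\dots\otimes u^{j_r})(e)\ne0$.
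\end{lem}

\begin{proof}
Lowering exponents preserves non-vanishing, so we may assume $\alpha=\hgt(u)$. Let
$e_1,\dots,e_r$ be a Jordan basis, and let $j_i$ be the largest number with
$u^{j_i}e_i\ne0$. Then $\sum j_i=\hgt(u)$. Up to a scalar, the tensor in question is
\[
\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\;
u^{j_1}e_{\sigma(1)}\otimes\dots\otimes u^{j_r}e_{\sigma(r)}.
\]
A term is non-zero exactly when $j_{\sigma(i)}\ge j_i$ for all $i$, that is, when
$j_{\sigma(i)}=j_i$ for all $i$. In that case $u^{j_i}e_{\sigma(i)}$ is the last
vector of the Jordan block containing $e_{\sigma(i)}$. A basis vector $e_k$ is
determined by its block and by $j_k$. Different permutations thus contribute
different basis tensors, and nothing cancels.
\end{proof}

\begin{prop}\label{prop:push}
The sheaf $\sD$ is $\Q$-effective, and $\sB\langle\sD^{1/\alpha_N}\rangle$ is big
over $\mathfrak M$.
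\end{prop}

\begin{proof}
View $\det\sR$ as the sheaf of antisymmetric tensors in $\sR^{\otimes r}$. Let
$0\le\alpha\le\alpha_N$. For every $j=(j_1,\dots,j_r)\in\mathbb Z_{\ge0}^r$ with sum
$\alpha$, the expression
\[
\Phi_j(\xi,e):=\bigl(\delta_N(\xi)^{j_1}\otimes\dots\otimes
\delta_N(\xi)^{j_r}\bigr)\cdot e\ \in\ \sF^{\otimes Nr}
\]
is homogeneous of degree $\alpha$ in $\xi\in\sB^*$ and linear in $e\in\det\sR$.

For $\eta\in\sB^*$, multiplication by $\delta_{Nr}(\eta)$ on $\sR^{\otimes r}$ is
the sum of the multiplications by $\delta_N(\eta)$ on the $r$ factors. It acts on
antisymmetric tensors by the trace of $\delta_N(\eta)$ on $\sR$, which is zero. As
$\sF^{\otimes Nr}$ is commutative, it follows that
\[
\delta_{Nr}(\eta)\cdot\Phi_j(\xi,e)=0.
\]
So every $\Phi_j$ takes values in the sheaf $\sK$ of
Proposition~\ref{prop:products}, for $s=Nr$ and $q=d+\alpha$.

Let $k$ and $\sA'$ be given by that proposition. A section of
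$\Sym^k(\sK^*)\otimes(\sA')^{-1}$ is a form of degree $k$ on $\sK$. Composing these
forms with the $\Phi_j$, we obtain global sections of
\begin{equation}\label{eq:forms}
\Sym^{\alpha k}\sB\otimes\sD^k\otimes(\sA')^{-1}.
\end{equation}
They have no common zero on $V\setminus\{0\}$. Indeed, for $\xi\ne0$ and $e\neq 0$,
some $\Phi_j(\xi,e)$ is non-zero by Lemma~\ref{lem:jordan}. By generic generation,
one of the forms on $\sK$ does not vanish on it.

For $\alpha=0$, this shows that $\sA'$ embeds into $\sD^k$. Hence $\sD$ is
$\Q$-effective.

Now take $\alpha=\alpha_N$. A non-zero section of \eqref{eq:forms} embeds $\sA'$
into a tensor power of $\sB$. By Lemma~\ref{lem:descent}(2), after raising our
sections to a power and enlarging $k$ accordingly, we may replace $\sA'$ by $\sA$.
Set $b:=\alpha k$, and let $S=\bigoplus S_i$ be the generic fiber of $\Sym\sB$.
After trivializing the line bundles generically, our sections become forms
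$\sigma_1,\dots,\sigma_p\in S_b$ with no non-trivial common zero over $\bar K$.

By the Nullstellensatz, there is $a_0$ such that
$S_{(i+1)b}=\sum_t\sigma_tS_{ib}$ for all $i\ge a_0$. We may choose $a_0$ so that
$\sD^{a_0k}$ has a non-zero section. For $a\ge a_0$, the space $S_{ab}$ is spanned
by products of $a-a_0$ of the $\sigma_t$ with elements of $S_{a_0b}$. Together with
\eqref{eq:BA}, this shows that
\[
\Sym^{ab}\sB\otimes\sD^{(a-a_0)k}\otimes\sA^{2a_0b-(a-a_0)}
\]
is generically generated. Take $a=a_0(2b+1)+1$ and multiply by a section of
$\sD^{a_0k}$. We find that $\Sym^{ak\alpha}\sB\otimes\sD^{ak}\otimes\sA^{-1}$ is
generically generated, as required.
\end{proof}

\subsection{Comparing $\sD$ with $\det\sB$}

Let $x_1,\dots,x_v$ be any basis of $V^*$, and let $\xi$ be the first vector of the
dual basis. The transpose of multiplication by $\delta_N(\xi)$ is the operator
$\partial/\partial x_1$ on $R_N^*\subset\bar K[x_1,\dots,x_v]$. The kernel of its
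$j$-th power consists of the polynomials of $x_1$-degree less than $j$. A basis
$p_1,\dots,p_r$ of $R_N^*$ adapted to these kernels therefore satisfies
$\sum_i\deg_{x_1}p_i=\hgt(\xi)$. Expanding $p_1\wedge\dots\wedge p_r$ into wedge
products of monomials, we see that
\begin{equation}\label{eq:weights}
\text{every weight $(w_1,\dots,w_v)$ occurring in $\omega$ has $w_1\le\hgt(\xi)$ and
$\textstyle\sum w_i=d$.}
\end{equation}
Here weights are taken for the torus that rescales the $x_i$.

\begin{prop}\label{prop:compare}
The sheaves $\det\sB$ and $(\det\sB)^{\beta_N}\otimes\sD^{-1}$ are almost effective.
\end{prop}

\begin{proof}
For $\det\sB$, apply Proposition~\ref{prop:quotient} to
$\sB^{\otimes v}\to\det\sB$.

Statement \eqref{eq:weights} holds for every basis. So all weights of the
$\GL(V)$-module generated by $\omega$ have $w_1\le\beta_N$. Decompose the $d$-th
tensor power into Schur functors $\bS_\lambda$, and choose a summand in which
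$\omega$ has a non-zero component. Then $\lambda_1\le\beta_N$, and we obtain a
non-zero morphism $\sD\to\bS_\lambda\sB$. The sequence
$\lambda':=(\beta_N-\lambda_v,\dots,\beta_N-\lambda_1)$ is a partition. Dualizing
and twisting gives a non-zero morphism
\[
\phi:\sB^{\otimes|\lambda'|}\longrightarrow\bS_{\lambda'}\sB\cong
(\bS_\lambda\sB)^*\otimes(\det\sB)^{\beta_N}\longrightarrow
(\det\sB)^{\beta_N}\otimes\sD^{-1}.
\]
By Proposition~\ref{prop:push}, some power $\sD^k\subseteq\sB^{\otimes dk}$ has a
non-zero section. This is a rational tensor on $Z$, by
Lemma~\ref{lem:descent}(1). Contracting it with a suitable rational tensor on $Z$
shows that the line $\sD\subseteq\sB^{\otimes d}$ is generically defined over
$\C(Z)$. The same then holds for the kernel of $\phi$, and
Proposition~\ref{prop:quotient} applies.
\end{proof}

Propositions~\ref{prop:push} and \ref{prop:compare}, together with
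\eqref{eq:monotone}, give the following criterion.

\begin{cor}\label{cor:ratio}
If $c$ is rational and $c\ge\beta_N/\alpha_N$ for some $N$, then
$\sB\langle(\det\sB)^c\rangle$ is big over $\mathfrak M$. \qed
\end{cor}

\subsection{Heights on large fiber products}

\begin{prop}\label{prop:heights}
We have $\limsup_{N\to\infty}\beta_N/\alpha_N\le\ell(v+1)/2$.
\end{prop}

\begin{proof}
Put $W:=R^*\subset\Sym V^*$. This space contains the constants and all linear
forms. The algebra $R_N$ is the image of
\[
\Sym V\longrightarrow(\Sym V)^{\otimes N}\longrightarrow R^{\otimes N},
\]
where the first map is the coproduct. The coproduct is dual to multiplication of
polynomials. Hence $R_N^*=W^N$, the span of all products of $N$ elements of $W$.

The function $h(N):=\dim W^N$ is the Hilbert function of the graded domain
$\bigoplus_{N\ge0}W^Nt^N$. This domain is generated in degree one and has fraction
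field $\bar K(x_1,\dots,x_v,t)$. For large $N$, the function $h$ is therefore a
polynomial of degree $v$, so that
\begin{equation}\label{eq:hilbert}
\lim_{N\to\infty}\frac{N\cdot h(N)}{h(0)+\dots+h(N-1)}=v+1.
\end{equation}

The algebra $R_N$ vanishes in degrees above $\ell N$. Every Jordan block of
$\delta_N(\xi)$ thus has size $s\le\ell N+1$. It contributes
$s(s-1)/2\le s\ell N/2$ to the height. Consequently,
\begin{equation}\label{eq:upper}
\beta_N\le\tfrac12\,\ell N\cdot h(N).
\end{equation}

Given $\xi\ne0$, choose coordinates in which it acts on $W^N$ as
$\partial/\partial x_1$. Since $x_1\in W$, we have $x_1^jW^{N-j}\subseteq W^N$ for
$1\le j\le N$. The operator $p\mapsto(\partial/\partial x_1)^j(x_1^jp)$ multiplies
each monomial by a positive integer, so it is injective. The rank of
$\delta_N(\xi)^j$ on $R_N$ is therefore at least $h(N-j)$, and
\begin{equation}\label{eq:lower}
\alpha_N\ge h(0)+\dots+h(N-1).
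\end{equation}
The proposition follows from \eqref{eq:hilbert}, \eqref{eq:upper} and
\eqref{eq:lower}.
\end{proof}

\subsection{End of proof of Theorem~\ref*{thm:main}}

We claim that $\sB\langle(\det\sB)^c\rangle$ is big over $\mathfrak M$. In
case~(a), this follows from Corollary~\ref{cor:ratio} and
Proposition~\ref{prop:heights}.

In case~(b), choose $N$ such that $R_N$ is semistable. Suppose that
$\hgt(\xi)<d/v$ for some $\xi\ne0$, and choose a basis as in \eqref{eq:weights}.
The one-parameter subgroup
\[
(x_1,x_2,\dots,x_v)\longmapsto(t^{1-v}x_1,tx_2,\dots,tx_v)
\]
has determinant one. It acts on each weight component of $\omega$ by $t^{d-vw_1}$,
and these exponents are positive. This contradicts semistability. Hence
$\alpha_N\ge d/v$.

Semistability also provides an $\SL(V)$-invariant homogeneous polynomial, of some
degree $k>0$, that does not vanish at $\omega$. We may take it to be defined over
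$\C$. It transforms under $\GL(V)$ by a power of the determinant, and so defines a
non-zero morphism $\sD^k\to(\det\sB)^{kd/v}$. Thus
$(\det\sB)^{d/v}\otimes\sD^{-1}$ is $\Q$-effective. Since
$d/(v\alpha_N)\le1\le c$ and $\det\sB$ is almost effective, the claim follows from
Proposition~\ref{prop:push} and \eqref{eq:monotone}.

In both cases, $\Sym^m\sB\otimes(\det\sB)^{cm}\otimes\sA^{-1}$ is generically
generated for all sufficiently divisible $m$. By Lemma~\ref{lem:descent}(3), we
have $\kappa(\sA)=v$, and $\sA$ embeds into some symmetric power of $\sB$. Being
effective, it embeds into $\Sym^m\sB$ for all sufficiently divisible $m$. This
proves Theorem~\ref{thm:main}. \qed

\section{Application of Theorem~\ref*{thm:main} to curves in the base}
\label{sec:curves}

Generic semipositivity, as in Fact~\ref{fact:CP}, controls quotients of the
cotangent bundle that are defined on the whole base. The restriction to a curve can
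have many more quotients. Theorem~\ref{thm:main} bounds all of them, independently
of the genus of the curve.

\begin{cor}[Slopes on curves]\label{cor:curves}
Assume that $v=\dim Y$, and let $c$ be as in Theorem~\ref{thm:main}. There is a
dense open set $U\subseteq Y^\circ$ with the following property. Let $\nu:C\to Y$
be a morphism from a smooth projective curve whose image meets $U$, and put
$e:=\deg\nu^*\omega_Y(D)$. Then:
\begin{enumerate}
\item All Harder-Narasimhan slopes of $\nu^*\Omega^1_Y(\log D)$ lie between $-ce$
and $\bigl((v-1)c+1\bigr)e$.
\item If $\Sigma\subset C$ consists of more than $ce$ points, then
$H^0\bigl(C,\nu^*T_Y(-\log D)\otimes\sO_C(-\Sigma)\bigr)=0$. In other words, $\nu$
has no non-trivial logarithmic first-order deformation that is constant on $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\sB=\Omega^1_Y(\log D)$. By Theorem~\ref{thm:main}, there are $m$ and $U$
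such that $\Sym^m\sB\otimes\omega_Y(D)^{cm}$ is generated over $U$ by global
sections. For every non-zero quotient bundle $\sQ$ of $\nu^*\sB$, the bundle
$\Sym^m\sQ\otimes\nu^*\omega_Y(D)^{cm}$ is then generically generated. So the slope
of $\sQ$ is at least $-ce$. Taking $\sQ=\nu^*\sB$ shows that $e\ge0$. A subbundle of
rank $s\ge1$ consequently has degree at most $e+(v-s)ce$, and (1) follows.

A non-zero section as in (2) would span a line subbundle of $\nu^*T_Y(-\log D)$ of
degree greater than $ce$. Its dual would be a quotient of $\nu^*\sB$ of degree less
than $-ce$, which is impossible.
\end{proof}

For other rigidity results on pointed curves in bases of families, see
\cite{JSZ20}.

\end{document}
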